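# A short proof of local exact Lagrangian controllability for the 1D compressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koike, Sueur and Vergara-Hermosilla proved that a remote force can move two particles of a one-dimensional viscous barotropic fluid exactly to any nearby positions in any given time. We give a short, self-contained proof of their theorem, with the same controls. Their spectral analysis, their uniqueness lemma for exponential series and their trigonometric determinant are all replaced by one explicit test function.

## 1. Introduction

### The theorem

Let $T>0$ and $Q=(0,T)\times(0,\pi)$. Let $p$ be smooth on an open interval $P\subset(0,\infty)$ containing $1$, with $c^2:=p'(1)>0$. Consider
$$
\begin{cases}
\rho_t+(\rho u)_x=0,\qquad \rho(u_t+uu_x)+p(\rho)_x=u_{xx}+f\quad\text{in }Q,\\
u|_{x=0,\pi}=0,\qquad (\rho,u)|_{t=0}=(1,0).
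\end{cases}\tag{1}
$$
A *strong solution* is a solution with $\rho(\overline Q)\subset P$ and
$$
\rho\in C([0,T];H^1)\cap C^1([0,T];L^2),\qquad u\in L^2(0,T;H^2\cap H^1_0)\cap H^1(0,T;L^2).
$$
Its flow $\varphi=\varphi[f]$ is defined by $\varphi_t=u(t,\varphi)$, $\varphi(0,x)=x$.

Fix distinct points $\alpha_1,\dots,\alpha_d\in(0,\pi)$. Let $(\zeta_i,\xi_i)$ solve the adjoint system
$$
\begin{cases}
-\partial_t\zeta_i-\partial_x\xi_i=0,\qquad -\partial_t\xi_i-c^2\partial_x\zeta_i=\partial_x^2\xi_i+\delta_{\alpha_i}\quad\text{in }Q,\\
\xi_i|_{x=0,\pi}=0,\qquad (\zeta_i,\xi_i)|_{t=T}=(0,0).
\end{cases}\tag{2}
$$
Fix $\chi\in C_c^\infty(0,\pi)$ with $\chi\ge0$ and $\chi\not\equiv0$, and put
$$
f_i=\chi\,\xi_i,\qquad f^\varepsilon=\sum_{i=1}^d\varepsilon_if_i\quad(\varepsilon\in\mathbb R^d).
$$

**Theorem.** *There are a neighborhood $U$ of $0$ in $\mathbb R^d$ and a number $\delta>0$ with the following properties. For $\varepsilon\in U$, system (1) with $f=f^\varepsilon$ has a unique strong solution. If $\max_i|\beta_i-\alpha_i|<\delta$, there is exactly one $\varepsilon\in U$ such that*
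$$
\varphi[f^\varepsilon](T,\alpha_i)=\beta_i\qquad(i=1,\dots,d).
$$

Take $d=2$, $0<\alpha_1<\alpha_2<1$, and let $\chi$ be the cutoff $\chi_\eta$ of [KSV], supported in a given nonempty open set $\omega\subset(1,\pi)$. This case is the main theorem of Koike, Sueur and Vergara-Hermosilla [KSV, Theorem 1.1]. Since the flow preserves order, it then carries $[\alpha_1,\alpha_2]$ exactly onto $[\beta_1,\beta_2]$.

### Previous work

The only earlier proof I know is that of [KSV], where the extension to $d$ points of $(0,1)$ is also noted. It follows Horsin's scheme for the viscous Burgers equation [Hor]: the Jacobian of the endpoint map is a Gram matrix, and one applies the inverse function theorem.

The difficulty is to show that the $\xi_i$ are linearly independent on the control region. Building on [RR, CRR], the authors of [KSV] do this in four steps.

1. They compute $\xi_i$ from the spectral decomposition of the linearized operator, treating separately the resonant case $2c\in\mathbb N$ (their Lemma 2.3).
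2. They evaluate the resulting series at an irrational multiple of $\pi$ (Lemma 2.5).
3. They prove a uniqueness lemma for exponential series, using analytic continuation, almost periodic functions and the Laplace transform (Appendix A).
4. They evaluate a trigonometric determinant (Appendix B).

They also prove that the $f_i$ are smooth, by asymptotic expansion of Fourier coefficients. This supports the $C^1$ dependence of the flow on $\varepsilon$, which they take as standard, along with the well-posedness of (1).

### What is new

I keep Horsin's scheme and make two changes.

* **Independence follows from one test function** (Lemma 2). This replaces all four steps above. It needs no formula for $\xi_i$, no analyticity and no case distinction on $c$. It works for every position of the points relative to the control region, and for every nonzero cutoff.
* **The unknown is the particle displacement.** The endpoint map becomes a point evaluation. One application of the implicit function theorem then gives existence of the solution, its $C^1$ dependence on $\varepsilon$, and the derivative. Smoothness of the controls is not needed.

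Testing against exponential solutions with a large parameter is an idea from inverse problems, notably Ikehata's enclosure method for the heat equation [I, IK]. Lagrangian coordinates are classical for (1); see [KS]. The contribution here is the observation that these two tools suffice.

The proof is in Sections 2–4. Appendix A checks two routine facts: the change to Lagrangian coordinates and uniqueness for (1). Appendix B, which is not used in the proof, recovers the fact that the controls are bounded and smooth. No result of [KSV] is used.

## 2. The linear problem

Let $\mathcal H^r$ be the space of series $\sum_{n\ge1}g_n\sin nx$ with $\sum n^{2r}g_n^2<\infty$. For $r=-1,0,1,2$ it is $H^{-1}$, $L^2$, $H_0^1$, $H^2\cap H^1_0$, respectively. Put
$$
Ly=y_{tt}-y_{txx}-c^2y_{xx},
$$
$$
Y^r=\{y\in H^1(0,T;\mathcal H^{r+2})\cap H^2(0,T;\mathcal H^r):\ y(0)=y_t(0)=0\},\qquad Y=Y^0 .
$$

**Lemma 1.** *For $r=0$ and $r=-1$, the operator $L:Y^r\to L^2(0,T;\mathcal H^r)$ is an isomorphism.*

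*Proof.* The operator is bounded, and $Ly=g$ means
$$
y_n''+n^2y_n'+c^2n^2y_n=g_n,\qquad y_n(0)=y_n'(0)=0 .
$$
Each of these problems has a unique solution. Multiplying by $y_n'$ and integrating gives $n^2\|y_n'\|\le\|g_n\|$, with norms in $L^2(0,T)$. Hence $n^2\|y_n\|\le T\|g_n\|$ and $\|y_n''\|\le(2+c^2T)\|g_n\|$. Square, multiply by $n^{2r}$ and sum. ∎

The substitution $Z(t)=\int_{T-t}^T\xi_i(\tau)\,d\tau$ turns (2) into
$$
\xi_i(t)=Z_t(T-t),\qquad \zeta_i(t)=Z_x(T-t),\qquad LZ=\delta_{\alpha_i},\qquad Z(0)=Z_t(0)=0. \tag{3}
$$
Since $\delta_{\alpha_i}\in H^{-1}$, Lemma 1 shows that (2) has a unique solution with $\zeta_i\in H^1(0,T;L^2)$ and $\xi_i\in L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})$. In particular, $f_i\in L^2(0,T;H^1)$.

Let $y\in Y$. Testing the second equation of (2) with $y_t$ gives
$$
y(T,\alpha_i)=\int_0^Ty_t(t,\alpha_i)\,dt=\iint_Q\big(\xi_iy_{tt}-\xi_iy_{txx}+c^2\zeta_iy_{tx}\big).
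$$
By the first equation of (2), $\iint\zeta_iy_{tx}=\iint(\partial_x\xi_i)\,y_x=-\iint\xi_iy_{xx}$. Therefore
$$
y(T,\alpha_i)=\iint_Q\xi_i\,Ly\qquad\text{for all }y\in Y. \tag{4}
$$

## 3. Linear independence

**Lemma 2.** *Let $I\subset(0,\pi)$ be a nonempty open interval. If $\xi=\sum_ia_i\xi_i$ vanishes almost everywhere on $(0,T)\times I$, then all $a_i$ are zero.*

*Proof.* Shrinking $I=(\ell,m)$, we may assume that $[\ell,m]$ lies in $(0,\pi)$ and contains no $\alpha_i$. Let $\theta$ be smooth, equal to $1$ on $[0,\ell]$ and to $0$ on $[m,\pi]$. For $s\ge1$ put $\kappa=s/\sqrt{s+c^2}$. Then
$$
L(e^{st}\sinh\kappa x)=0,\qquad \kappa\le\sqrt s,\qquad \kappa\to\infty\ \text{ as }s\to\infty .
$$
Consider the function
$$
y(t,x)=(e^{st}-1-st)\,\theta(x)\sinh\kappa x ,
$$
which belongs to $Y$. For $x>m$ we have $Ly=0$. For $\ell<x<m$ we have $\xi=0$. For $x<\ell$ the term $e^{st}$ drops out, leaving
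$$
Ly=\kappa^2(s+c^2+c^2st)\sinh\kappa x .
$$
So (4) gives, with $C$ independent of $s$,
$$
(e^{sT}-1-sT)\,\Big|\sum_{\alpha_i<\ell}a_i\sinh\kappa\alpha_i\Big|
=\Big|\iint_Q\xi\,Ly\Big|\le Cs^2e^{\pi\sqrt s}.
$$
Hence $\sum_{\alpha_i<\ell}a_i\sinh\kappa\alpha_i\to0$ as $s\to\infty$. If some coefficient in this sum were nonzero, the nonzero term with the largest $\alpha_i$ would dominate, and the sum would be unbounded. Thus $a_i=0$ whenever $\alpha_i<\ell$.

In the setting of [KSV] this covers all the points. For points $\alpha_i>m$, repeat the argument with $(1-\theta(x))\sinh\kappa(\pi-x)$ in place of $\theta(x)\sinh\kappa x$. ∎

## 4. Proof of the theorem

**Step 1: the equation for the displacement.** Write
$$
\varphi(t,x)=x+y(t,x),\qquad J=1+y_x,\qquad g^y(t,x)=g\big(t,x+y(t,x)\big).
$$
Then $u^y=y_t$, and conservation of mass reads $\rho^y=1/J$. The momentum equation, multiplied by $J$, becomes
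$$
N(y):=y_{tt}-\Big(\frac{y_{tx}}J-p(1/J)\Big)_x=J\,f^y. \tag{5}
$$
Strong solutions of (1) correspond in this way to solutions $y\in Y$ of (5) with $1/J\in P$ on $\overline Q$. For $f=f^\varepsilon$ there is at most one. Both standard facts are checked in Appendix A.

**Step 2: both sides of (5) are $C^1$ in $y$.** By the one-dimensional Sobolev embedding, the norm of $Y$ controls
$$
y,\ y_x\ \text{ in }C(\overline Q),\qquad y_{xx}\ \text{ in }C([0,T];L^2),\qquad y_{tx}\ \text{ in }L^2(0,T;L^\infty).
$$
Let $O$ be an open ball around $0$ in $Y$, so small that $J\ge\frac12$ and $1/J\in P$ on $\overline Q$ for all $y\in O$. We have
$$
N(y)=y_{tt}-\frac1J\,y_{txx}+\frac1{J^2}\,y_{tx}y_{xx}-\frac{p'(1/J)}{J^2}\,y_{xx}.
$$
Each term is a smooth function of $y_x\in C(\overline Q)$ times a bounded linear or quadratic map $Y\to L^2(Q)$. So $N:O\to L^2(Q)$ is $C^1$, with $N(0)=0$ and $N'(0)=L$.

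Next, for every $g\in L^2(0,T;H^1)$, the map $y\mapsto g^y$ is $C^1$ from $O$ to $L^2(Q)$, with derivative $z\mapsto(g_x)^yz$. For $g\in C^\infty(\overline Q)$ this follows from Taylor's formula. In general, $x\mapsto x+y(t,x)$ is a diffeomorphism of $[0,\pi]$ with derivative at least $\frac12$, so
$$
\|g^y\|_{L^2(Q)}\le\sqrt2\,\|g\|_{L^2(Q)},\qquad
\|(g_x)^yz\|_{L^2(Q)}\le\sqrt2\,\|g_x\|_{L^2(Q)}\|z\|_{C(\overline Q)} .
$$
Thus, when $g$ is approximated by smooth functions in $L^2(0,T;H^1)$, the maps and their derivatives converge uniformly on $O$. This proves the claim.

**Step 3: conclusion.** By Step 2, the map
$$
O\times\mathbb R^d\to L^2(Q),\qquad (y,\varepsilon)\mapsto N(y)-J\sum_j\varepsilon_j(f_j)^y
$$
is $C^1$. It vanishes at $(0,0)$, where its derivative in $y$ is the isomorphism $L$ of Lemma 1. The implicit function theorem gives, for small $\varepsilon$, a solution $y_\varepsilon\in O$ of (5) with $f=f^\varepsilon$. It is $C^1$ in $\varepsilon$, and
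$$
y_0=0,\qquad \partial_{\varepsilon_j}y_\varepsilon\big|_{\varepsilon=0}=L^{-1}f_j .
$$
By Step 1, system (1) has a unique strong solution, with flow $x+y_\varepsilon$. Hence the endpoint map $\Theta$, given by
$$
\Theta_i(\varepsilon)=\varphi[f^\varepsilon](T,\alpha_i)=\alpha_i+y_\varepsilon(T,\alpha_i),
$$
is $C^1$ near $0$, and $\Theta(0)=(\alpha_1,\dots,\alpha_d)$. By (4),
$$
\partial_j\Theta_i(0)=(L^{-1}f_j)(T,\alpha_i)=\iint_Q\chi\,\xi_i\,\xi_j .
$$
Lemma 2, applied to an interval on which $\chi>0$, shows that
$$
a\cdot\Theta'(0)a=\iint_Q\chi\Big(\sum_ia_i\xi_i\Big)^2>0\qquad\text{for }a\ne0 .
$$
So $\Theta'(0)$ is invertible. By the inverse function theorem, $\Theta$ maps a neighborhood $U$ of $0$ bijectively onto a neighborhood of $(\alpha_1,\dots,\alpha_d)$. This proves the theorem. ∎

## Appendix A. The standard facts in Step 1

We use the classical embedding $L^2(0,T;H^2\cap H_0^1)\cap H^1(0,T;L^2)\subset C([0,T];H_0^1)$. It applies to the velocity of a strong solution, and to $y_t$ for $y\in Y$. In particular, $Y\subset C^1(\overline Q)$.

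**Change of variables.** Suppose that $(t,x)\mapsto(t,x+y)$ is a $C^1$ diffeomorphism of $\overline Q$ and that $y_t=u^y$. The map $g\mapsto g^y$ and its inverse then preserve $L^2(Q)$, $H^1(Q)$, $L^2(0,T;H^1)$ and $C([0,T];H^1)$. The chain rule gives
$$
(g_x)^y=J^{-1}(g^y)_x,\qquad (g_t+ug_x)^y=(g^y)_t,\qquad (u_x)^y=y_{tx}/J .
$$
Hence $(J\rho^y)_t=J\,(\rho_t+(\rho u)_x)^y$. The continuity equation with its initial condition is therefore equivalent to $\rho^y=1/J$. Given this, the same formulas show that the momentum equation is equivalent to (5). It remains to match the regularity in the two directions.

Let $y\in Y$ solve (5) with $1/J\in P$. Then $J>0$ and $y|_{x=0,\pi}=0$, so we have a $C^1$ diffeomorphism. Define $\rho^y=1/J$ and $u^y=y_t$. Both $\rho$ and $u$ lie in $C([0,T];H^1)\cap H^1(Q)$. Also $u_x\in L^2(0,T;H^1)$, because $y_{tx}/J$ lies in that space. Finally $\rho_t=-(\rho u)_x\in C([0,T];L^2)$. So $(\rho,u)$ is a strong solution, with flow $x+y$.

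Conversely, let $(\rho,u)$ be a strong solution. Then $u\in C(\overline Q)\cap L^2(0,T;C^1[0,\pi])$ and $u|_{x=0,\pi}=0$. So its flow $x+y$ fixes $0$ and $\pi$ and is $C^1$ on $\overline Q$, with $J=\exp\int_0^t(u_x)^y\,d\tau>0$. We have $y_t=u^y\in H^1(Q)$ and $y_{tx}=(u_x/\rho)^y\in L^2(0,T;H^1)$. Together with the initial and boundary conditions, this gives $y\in Y$.

**Uniqueness.** Let $f\in L^2(0,T;L^\infty)$, as is the case for $f^\varepsilon$, and put $F(t,x)=\int_0^xf(t,x')\,dx'$. Then $Jf^y=(F^y)_x$. If $y$ and $\tilde y$ are two solutions of (5) as above, then $z=y-\tilde y$ satisfies $z_{tt}=(z_{tx}/J+R)_x$, where
$$
R=\tilde y_{tx}\big(1/J-1/\tilde J\big)-\big(p(1/J)-p(1/\tilde J)\big)+F^y-F^{\tilde y}.
$$
The functions $1/J$ and $1/\tilde J$ take values in a compact subinterval of $P$. By Poincaré's inequality, $\|R\|_2\le b(t)\|z_x\|_2$, where the norms are in $x$ and
$$
b=C\big(1+\|\tilde y_{tx}\|_\infty+\|f\|_\infty\big)\in L^2(0,T).
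$$
Testing with $z_t$ gives
$$
\frac12\frac d{dt}\big(\|z_t\|_2^2+\|z_x\|_2^2\big)+\int_0^\pi\frac{z_{tx}^2}J\,dx\le(b+1)\,\|z_x\|_2\,\|z_{tx}\|_2 .
$$
Young's and Gronwall's inequalities yield $z=0$. ∎

## Appendix B. The controls are bounded and smooth

This is not needed for the theorem. We include it because [KSV] also prove it.

**Proposition.** *The function $\xi_i$ is bounded on $Q$ and smooth in $Q\setminus\{x=\alpha_i\}$. Hence $f_i$ is bounded, and it is smooth if $\alpha_i\notin\operatorname{supp}\chi$.*

*Proof.* With $Z$ as in (3), put $h=Z_t+c^2Z$. This is a linear analogue of a primitive of the effective viscous flux [Hof]. It solves
$$
h_t-h_{xx}=c^2Z_t+\delta_{\alpha_i},\qquad h|_{x=0,\pi}=0,\qquad h(0)=0 .
$$
Let $G\in H_0^1$ satisfy $-G''=\delta_{\alpha_i}$. Then $h-G$ solves the Dirichlet heat equation with source in $L^2(Q)$ and initial value in $H^1_0$, so it lies in $C([0,T];H^1_0)$. Hence so does $Z_t=h-c^2Z$, and $\xi_i$ is bounded.

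Extend $h$ and $Z$ by zero to $t<0$. On $\Omega=(-\infty,T)\times((0,\pi)\setminus\{\alpha_i\})$ we have
$$
h_t-h_{xx}=c^2(h-c^2Z),\qquad Z(t)=\int_0^\infty e^{-c^2\tau}h(t-\tau)\,d\tau .
$$
We use interior regularity for the heat equation: if $h$ and $h_t-h_{xx}$ lie in $H^k_{\rm loc}(\Omega)$ for an integer $k\ge0$, then $h\in H^{k+1}_{\rm loc}(\Omega)$. If $h\in H^k_{\rm loc}(\Omega)$, the second identity gives $Z\in H^k_{\rm loc}(\Omega)$, and the first then gives $h\in H^{k+1}_{\rm loc}(\Omega)$. By induction from $k=0$, both $h$ and $Z$ are smooth in $\Omega$. The claim follows from (3). ∎

## References

The references are given for attribution. The proofs above use only textbook analysis.

[CRR] S. Chowdhury, M. Ramaswamy, J.-P. Raymond, *Controllability and stabilizability of the linearized compressible Navier–Stokes system in one dimension*, SIAM J. Control Optim. 50 (2012), 2959–2987.

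[Hof] D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995), 215–254.

[Hor] T. Horsin, *Local exact Lagrangian controllability of the Burgers viscous equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008), 219–230.

[I] M. Ikehata, *An inverse source problem for the heat equation and the enclosure method*, Inverse Problems 23 (2007), 183–202; arXiv:math/0611163.

[IK] M. Ikehata, M. Kawashita, *On reconstruction of inclusions in a heat conductive body from dynamical boundary data over a finite time interval*, arXiv:1003.0947 (2010).

[KS] A. V. Kazhikhov, V. V. Shelukhin, *Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas*, J. Appl. Math. Mech. 41 (1977), 273–282.

[KSV] K. Koike, F. Sueur, G. Vergara-Hermosilla, *Local exact Lagrangian controllability for 1D barotropic compressible Navier–Stokes equations*, arXiv:2407.19210 (2024). A journal version appeared in 2025. Numbering and comparisons here refer to the arXiv version.

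[RR] L. Rosier, P. Rouchon, *On the controllability of a wave equation with structural damping*, Int. J. Tomogr. Stat. 5 (2007), 79–84.
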